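\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corA}[theoremA]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
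\newtheorem{defi}[pro]{Definition}
\newtheorem{nott}[pro]{Notation}
\newtheorem{ex}[pro]{Example}
\newtheorem{remq}[pro]{Remark}
\numberwithin{equation}{section}

\title{On the convergence of the Markov transformation\\ of Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Markov transformation of Boubel and Juillet makes a process forget its past on finer and finer sets of times. Ley proved that it converges for real Gaussian processes whose decorrelation rate exists locally uniformly. We replace this assumption by a necessary and sufficient condition, valid in every dimension. For real Gaussian processes with continuous covariance and positive variance, we determine all the Markov transforms. We then prove, with no regularity assumption, that every real Gaussian process and every real process with increasing kernels has a Markov transform. In contrast, there is a stationary planar Gaussian process with continuous paths that has none. This answers an existence question of Ley in the negative.
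\end{abstract}

\section{Introduction}

\subsection{Mimicking by Markov processes}

A mimicking problem asks for a process that keeps some features of a given process but has a simpler structure. In the classical instances, one keeps the one-dimensional marginals and asks for the Markov property. This was achieved by Kellerer \cite{Kel} for real martingales, by Gy\"ongy \cite{Gyo} and by Brunick and Shreve \cite{BS} for It\^o processes, and by Boubel and Juillet \cite{BJ} for increasing processes. The dimension matters: Pammer, Robinson and Schachermayer \cite{PRS} showed that Kellerer's theorem fails in $\R^4$.

The construction of Boubel and Juillet can be attempted on any process. Ley \cite{Ley} called it the Markov transformation and studied it for Gaussian processes. In this article we determine when it converges, what its limits are, and in which dimensions it always has a limit.

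\subsection{Markov transformation}

Let $X=(X_t)_{t\in\R}$ be an $\R^d$-valued process and $R\subset\R$ a finite set. The process $X^R$, called \emph{$X$ made Markov at times $R$}, is characterized in law by two properties. It has the law of $X$ on the closure of each connected component of $\R\setminus R$, and for each $r\in R$ its past and its future at time $r$ are independent given $X^R_r$.

The \emph{mesh} $\sigma_R$ is the largest distance between consecutive points of $R$. A sequence $(R_n)_{n\ge1}$ of finite sets is \emph{admissible} if $\min R_n\to-\infty$, $\max R_n\to+\infty$ and $\sigma_{R_n}\to0$.

\begin{defi}
Let $Y$ be a Markov process. It is a \emph{Markov transform} of $X$ if $X^{R_n}\to Y$ in finite-dimensional distributions for some admissible sequence. It is a \emph{local Markov transform} of $X$ if, for all $s<t$, there are partitions $R_n$ of $[s,t]$ with vanishing mesh such that $(X^{R_n}_s,X^{R_n}_t)\to(Y_s,Y_t)$ in law.
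\end{defi}

These are the weak global and weak local Markov transforms of \cite[Section 2]{Ley}. The local notion is less demanding, because the partitions may depend on $(s,t)$.

A real process has \emph{increasing kernels} if, for all $s<t$, the law of $X_t$ given $X_s=x$ is non-decreasing in $x$ for the stochastic order, for $x$ in a set of full measure. Boubel and Juillet proved that such a process has a local Markov transform \cite[Theorem 2.26]{BJ}. For the particular case of quantile processes, they obtained a Markov transform \cite[Theorem B]{BJ}. For Gaussian processes, Ley \cite[Section 1.3]{Ley} proved the following.
\begin{itemize}
\item Let $X$ be real, with continuous mean and covariance, positive variance and correlation function $C$. Assume that $h^{-1}(1-C(t,t+h))$ converges as $h\to0^+$, locally uniformly in $t$, to a finite limit $\alpha(t)$, the \emph{instantaneous decorrelation rate}. Then, along every admissible sequence, $X^{R_n}$ converges weakly on compact sets\footnote{That is, the processes have continuous modifications, whose laws converge weakly on $\mathcal C([a,b],\R^d)$ for all $a<b$.} to the Gaussian Markov process with the same marginals and with correlation $\exp(-\int_s^t\alpha)$.
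\item In any dimension, a Gaussian process with non-singular marginals has a local Markov transform.
\item Some stationary real Gaussian process has infinitely many Markov transforms.
\end{itemize}
He asks whether every process has a Markov transform, and whether a limit of $(X^{R_n})$ must be Markov \cite[Section 1.2]{Ley}. More recently, Pitcho \cite{Pit} studied the same procedure for measures with constant marginals on locally compact spaces of continuous paths, such as spaces of uniformly Lipschitz paths. He gave a sufficient condition for the limit points to be Markov.

\subsection{Main results}

Let $X$ be an $\R^d$-valued Gaussian process with mean $m(t)$ and covariance matrices $K(s,t)$. Our first results use the following hypothesis:
\begin{equation}\label{H}\tag{H}
\text{$m$ and $K$ are continuous, and $K(t,t)$ is invertible for all $t$.}
\end{equation}
The \emph{normalized process} and the \emph{correlation function} of $X$ are
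\[
\bar X_t=K(t,t)^{-1/2}(X_t-m(t)),\qquad C(s,t)=\E(\bar X_s\bar X_t^\top).
\]
Matrices carry the operator norm, so that $\|C(s,t)\|\le1$.

\begin{defi}
A Gaussian process $Y$ with correlation function $C'$ is \emph{tangent} to $X$ if it has the same one-dimensional marginals as $X$ and, for all $s<t$,
\[
\sum_{i}\|C(t_i,t_{i+1})-C'(t_i,t_{i+1})\|\longrightarrow0
\]
as the mesh of the partition $(t_i)$ of $[s,t]$ tends to $0$.
\end{defi}

The first result gives the exact range of validity of Ley's convergence theorem, in every dimension.

\begin{theoremA}\label{thA}
Let $X$ be an $\R^d$-valued Gaussian process satisfying \eqref{H}. The following conditions are equivalent.
\begin{enumerate}
\item For every admissible sequence, $(X^{R_n})$ converges weakly on compact sets.
\item For every admissible sequence, $(X^{R_n})$ converges in finite-dimensional distributions, and the correlation function of the limit takes invertible values.
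\item Some Gaussian Markov process $Y$ is tangent to $X$.
\end{enumerate}
If $d=1$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item For all $s<t$, the sum $\frac12\sum_i\E\big((\bar X_{t_{i+1}}-\bar X_{t_i})^2\big)$ has a finite limit $V(s,t)$ as the mesh of the partition $(t_i)$ of $[s,t]$ tends to $0$.
\end{enumerate}
When these conditions hold, $Y$ is unique in law and is the limit in \textnormal{(i)}. Its correlation function $C'$ satisfies $C'(t,t+h)=C(t,t+h)+o(h)$ as $h\to0^+$ for almost every $t$. If $d=1$, then $C'=e^{-V}$.
\end{theoremA}

In dimension one, the quantity preserved by the Markov transformation is therefore the mean quadratic variation. The rate $\alpha$ exists almost everywhere, but it is only the density of the absolutely continuous part of $V$. A singular part does occur, for instance for an Ornstein--Uhlenbeck process time-changed by the Cantor function.

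Theorem \ref{thA} also shows that uniform convergence of the decay rate can be replaced by dominated convergence.

\begin{corA}\label{corB}
Assume \eqref{H}, and that $\alpha(t)=\lim_{h\to0^+}h^{-1}(\Id-C(t,t+h))$ exists for almost every $t$. Assume also that on each compact interval there is an integrable function $g$ such that $\|\Id-C(s,t)\|\le\int_s^tg$ for all $s<t$ in that interval. Then the conditions of Theorem \ref{thA} hold, and $C'$ is the solution of
\begin{equation}\label{eq:ode}
C'(s,t)=\Id-\int_s^tC'(s,u)\alpha(u)\,du.
\end{equation}
\end{corA}

Under Ley's assumption, $d=1$ and $g$ can be taken constant on each compact interval.

In dimension one we can also describe what happens when the sums in (iv) do not converge. Let $V_-(s,t)$ and $V_+(s,t)$ be their lower and upper limits, in $[0,+\infty]$, as the mesh tends to $0$. These are the lower and upper integrals of the interval function $1-C$ in the sense of Burkill \cite{Bur}. A $[0,+\infty]$-valued function $\Lambda$ is called \emph{additive} if $\Lambda(s,t)=\Lambda(s,u)+\Lambda(u,t)$ for all $s<u<t$.

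\begin{theoremA}\label{thC}
Let $X$ be a real Gaussian process satisfying \eqref{H}. For a process $Y$, the following conditions are equivalent.
\begin{enumerate}
\item $Y$ is the finite-dimensional limit of $(X^{R_n})$ for some admissible sequence.
\item $Y$ is a Markov transform of $X$.
\item $Y$ is a local Markov transform of $X$.
\item $Y$ is Gaussian, has the one-dimensional marginals of $X$, and has correlation function $e^{-\Lambda}$, where $\Lambda$ is additive and $V_-\le\Lambda\le V_+$.
\end{enumerate}
Every such $\Lambda$ occurs, and $V_-$ and $V_+$ are additive. In particular, the Markov transform is unique in law if and only if $V_-=V_+$, and this holds if and only if $(X^{R_n})$ converges in finite-dimensional distributions for every admissible sequence.
\end{theoremA}

\begin{ex}[Stationary processes]
Let $X$ be stationary, and let $\alpha_-$ and $\alpha_+$ be the lower and upper limits of $h^{-1}(1-C(0,h))$ at $0^+$. Clearly $\alpha_-(t-s)\le V_-(s,t)\le V_+(s,t)\le\alpha_+(t-s)$, and the grids $h\Z$ show that $V_\pm(s,t)=\alpha_\pm(t-s)$. Ley's example of non-uniqueness has $\alpha_-=0$ and $\alpha_+=+\infty$. Hence every Gaussian Markov process with the right marginals and non-negative correlations is a Markov transform of it. In \cite{Ley} this is proved for the stationary ones, and the others are obtained as local transforms.
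\end{ex}

\begin{ex}[A continuous rate is not enough]
Let $X_t=N_1\cos\theta(t)+N_2\sin\theta(t)$, where $N_1,N_2$ are independent standard Gaussian variables, $\theta(t)=t^2\sin(t^{-4})$ and $\theta(0)=0$. The paths are differentiable everywhere and $C(s,t)=\cos(\theta(t)-\theta(s))$, so $\alpha\equiv0$. Partitions that cover $0$ by one short interval and are much finer elsewhere give $V_-=0$. On the other hand, for $t_k=(\pi/2+k\pi)^{-1/4}$, the quantity $1-C(t_{k+1},t_k)$ is of order $1/k$. Thus $V_+(s,t)=+\infty$ if $0\in[s,t]$, while $V_+(s,t)=0$ otherwise. The Markov transforms correspond to
\[
\Lambda(s,t)=\lambda\one_{s<0\le t}+\lambda'\one_{s\le0<t},\qquad\lambda,\lambda'\in[0,+\infty].
\]
In particular, the domination cannot be dropped from Corollary \ref{corB}.
\end{ex}

\begin{remq}
Under \eqref{H}, every limit of $(X^{R_n})$ is Markov, in any dimension (Lemma \ref{lem:basic}). Some hypothesis is needed, as Boubel and Juillet observed for quantile processes. For example, if $X_t=|t|N_1$ and $0\notin R$, then $X^R$ has the law of $X$, which is not Markov.
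\end{remq}

We now drop all regularity assumptions. In the next statement, the covariance need not be measurable and the variance may vanish.

\begin{theoremA}\label{thD}
Let $X$ be a real process that is Gaussian or has increasing kernels. Then $X$ has a Markov transform. Moreover, the admissible sequence can be chosen increasing for inclusion.
\end{theoremA}

Thus a single sequence of sets of times serves all pairs $(s,t)$. This strengthens the local existence theorem of Boubel and Juillet, and that of Ley when $d=1$. Our last result shows that Ley's local theorem has no such strengthening when $d\ge2$, and answers his existence question.

\begin{theoremA}\label{thE}
Each of the following classes contains a process $X$ such that there is no admissible sequence along which $(X^{R_n})$ converges in finite-dimensional distributions:
\begin{enumerate}
\item the stationary $\R^d$-valued Gaussian processes with continuous paths that satisfy \eqref{H}, for any given $d\ge2$;
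\item the bounded stationary real processes with continuous paths.
\end{enumerate}
In particular, these processes have no Markov transform.
\end{theoremA}

So all $\R^d$-valued Gaussian processes have a Markov transform if and only if $d=1$. We do not characterize the individual processes that have one when $d\ge2$.

A non-Gaussian process in $\R^4$ without Markov transform can also be extracted from \cite[Theorem 1.4]{PRS}. The marginals constructed there are those of a martingale \cite{HR} but of no Markov martingale, and the transformation preserves martingales. That argument excludes Markov limits, whereas Theorem \ref{thE} excludes all limits.

\subsection{Organization of the article}

Section \ref{sec:not} reduces the Gaussian statements to the study of products of correlation matrices. Section \ref{sec:A} contains the proofs of Theorem \ref{thA} and Corollary \ref{corB}, and Section \ref{sec:C} that of Theorem \ref{thC}. In Section \ref{sec:D} we prove a selection principle for products in certain compact semigroups, and deduce Theorem \ref{thD}. In Section \ref{sec:E} we build the processes of Theorem \ref{thE} from a skewed stable law. Two technical lemmas are proved in the appendix.

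\section{Notation and basic facts on Markov transformation}\label{sec:not}

\begin{nott}
Set $\Delta=\{(s,t)\in\R^2\,;\,s<t\}$. The \emph{cells} of a finite set are the closed intervals between its consecutive points. Given a finite set $R$ and $s<t$, write $\{s,t\}\cup(R\cap\oo{s,t})=\{t_0<\dots<t_k\}$. For a map $T$ from $\Delta$ to a semigroup, and a real function $q$ on $\Delta$, put
\[
T_R(s,t)=T(t_0,t_1)\cdots T(t_{k-1},t_k),\qquad\Sigma_Rq(s,t)=\sum_{i=0}^{k-1}q(t_i,t_{i+1}).
\]
We set $\Sigma_Rq(s,s)=0$. A map $F$ from $\Delta$ to a semigroup is a \emph{cocycle} if $F(s,u)F(u,t)=F(s,t)$ for all $s<u<t$.
\end{nott}

For $s<u<t$ we have
\begin{equation}\label{eq:split}
T_R(s,u)T_R(u,t)=T_{R\cup\{u\}}(s,t),
\end{equation}
which equals $T_R(s,t)$ when $u\in R$. If $T$ and $F$ take values in the matrices of norm at most $1$ and $F$ is a cocycle, replacing the factors one at a time gives
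\begin{equation}\label{eq:tele}
\|T_R(s,t)-F(s,t)\|\le\Sigma_R\|T-F\|(s,t).
\end{equation}

We use three standard facts on Gaussian processes with non-singular marginals; see \cite[Appendix A]{Ley}.
\begin{itemize}
\item $X^R$ is Gaussian, has the marginals of $X$, and has correlation function $C_R$.
\item $X$ is Markov if and only if $C$ is a cocycle.
\item Gaussian processes with the same marginals converge in finite-dimensional distributions if and only if their correlation functions converge pointwise. The limit is then Gaussian.
\end{itemize}
The first two come from the identity $\E(\bar X_t\mid X_s)=C(s,t)^\top\bar X_s$. For $d=1$, this identity and the three facts remain true when the variance is allowed to vanish, provided we set $\bar X_t=0$ when $K(t,t)=0$.

\begin{lem}\label{lem:basic}
Assume \eqref{H}.
\begin{enumerate}
\item If $(R_n)$ is admissible and $s<u<t$, then $C_{R_n}(s,u)C_{R_n}(u,t)-C_{R_n}(s,t)\to0$. Hence every finite-dimensional limit of $(X^{R_n})$ is Markov.
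\item $(X^{R_n})$ converges in finite-dimensional distributions for every admissible sequence if and only if, for all $s<t$, $C_R(s,t)$ has a limit as the mesh of the partition $R$ of $[s,t]$ tends to $0$.
\item Let $d=1$ and $q=1-C$. Let $R_n$ be partitions of $[s,t]$ with vanishing mesh. Then the factors of $C_{R_n}(s,t)$ are positive for large $n$. For $\lambda\in[0,+\infty]$, we have $C_{R_n}(s,t)\to e^{-\lambda}$ if and only if $\Sigma_{R_n}q(s,t)\to\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:split}, the difference vanishes if $u\in R_n$. Otherwise its norm is at most $\|C(x,u)C(u,y)-C(x,y)\|$, where $x$ and $y$ are the neighbours of $u$ in $R_n\cup\{s,t\}$. This tends to $0$ because $C$ is continuous and $C(u,u)=\Id$.

(ii) An admissible sequence induces partitions of $[s,t]$ with vanishing mesh. Conversely, such partitions become an admissible sequence once we add the points of $2^{-n}\Z\cap[-n,n]$ lying outside $[s,t]$. If $C_{R_n}(s,t)$ converges along all these sequences, then interlacing two of them shows that the limit is always the same.

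(iii) The maximum of $q$ over the cells tends to $0$, and $-\log(1-x)\sim x$ as $x\to0$.
\end{proof}

\section{Proof of Theorem \ref{thA} and Corollary \ref{corB}}\label{sec:A}

When $d=1$, we have $1-C(s,t)=\frac12\E((\bar X_t-\bar X_s)^2)$. Lemma \ref{lem:basic} therefore shows that (ii) and (iv) are equivalent, and that the limit has correlation function $e^{-V}$.

For any $d$, (i) implies (ii). Indeed, the limit is a Gaussian Markov process with continuous paths, so its correlation function is a continuous cocycle, equal to $\Id$ on the diagonal. Each of its values is a product of matrices close to $\Id$, hence is invertible. We now prove the two remaining implications.

\subsection{The limit is tangent}

The argument is a version of the Saks--Henstock lemma for product integrals; compare Jarn\'{\i}k and Kurzweil \cite{JK}.

\begin{proof}[Proof that \textnormal{(ii)} implies \textnormal{(iii)}]
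By Lemma \ref{lem:basic}, there is a Gaussian Markov process $Y$ with the marginals of $X$ and with invertible correlation function $C'$, such that $C_R(s,t)\to C'(s,t)$ as the mesh tends to $0$. Fix $a<b$. For $a\le s<t\le b$, set
\[
\Phi(t)=C'(a,t),\qquad\Phi(a)=\Id,\qquad G(s,t)=\Phi(s)C(s,t)\Phi(t)^{-1}.
\]
Then $G_R(s,t)=\Phi(s)C_R(s,t)\Phi(t)^{-1}$ tends to $\Id$ as the mesh tends to $0$.

Let $0<\ee\le1/(20d^4)$. Choose $\delta>0$ such that $\|G_R(a,b)-\Id\|\le\ee$ for every partition $R$ of $[a,b]$ with mesh at most $\delta$. Fix such a partition $(t_i)$ and a set $J$ of indices. Keep the cells $[t_i,t_{i+1}]$ with $i\in J$, and subdivide the others more and more finely. In the limit we obtain
\[
\Big\|\prod_{i\in J}G(t_i,t_{i+1})-\Id\Big\|\le\ee,
\]
where the product is taken in increasing order. Since $J$ is arbitrary, Lemma \ref{lem:sub} gives $\sum_i\|G(t_i,t_{i+1})-\Id\|\le4d^2\ee$.

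Finally, $C(s,t)-C'(s,t)=\Phi(s)^{-1}(G(s,t)-\Id)\Phi(t)$ and $\Phi(s)^{-1}=C'(s,b)\Phi(b)^{-1}$. Hence
\[
\sum_i\|C(t_i,t_{i+1})-C'(t_i,t_{i+1})\|\le4d^2\|\Phi(b)^{-1}\|\,\ee,
\]
and $Y$ is tangent to $X$.
\end{proof}

\subsection{Proof of the weak convergence}

\begin{proof}[Proof that \textnormal{(iii)} implies \textnormal{(i)} and the last assertions]
Set $\beta(s,t)=\|C(s,t)-C'(s,t)\|$. By \eqref{eq:tele}, $X^{R_n}\to Y$ in finite-dimensional distributions for every admissible sequence. In particular, $Y$ is unique in law. It remains to prove tightness on a fixed interval $[a,b]$, and the almost everywhere expansion.

\textbf{Control of the error.} Let $\eta(\delta)$ be the supremum of $\Sigma_R\beta(a,b)$ over the partitions of $[a,b]$ with mesh at most $\delta$. By assumption, $\eta(\delta)\to0$ as $\delta\to0$. Any finite family of non-overlapping subintervals of length at most $\delta$ can be completed to such a partition, so the sum of $\beta$ over the family is at most $\eta(\delta)$. Put $\omega(s,t)=\sup_R\Sigma_R\beta(s,t)$, the supremum being over all finite sets. Since $\beta\le2$ and a partition has at most $(b-a)/\delta$ cells longer than $\delta$,
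\[
\beta(s,t)\le\omega(s,t)\le\eta(t-s),\qquad\omega(a,b)\le\eta(\delta)+2(b-a)/\delta.
\]
Thus $\omega$ is finite, and $C'(s,t)\to\Id$ uniformly as $t-s\to0$. It follows that $\Phi(t)=C'(a,t)$ is continuous and invertible. As $C'(s,t)=\Phi(s)^{-1}\Phi(t)$, the function $\beta$ is uniformly continuous on $\{a\le s\le t\le b\}$. Let $\rho$ be its modulus of continuity. We claim that
\begin{equation}\label{eq:omega}
\omega(s,t)\le\omega(a,t)-\omega(a,s)\le\rho(t-s)+\eta(t-s).
\end{equation}
The first inequality follows by juxtaposing partitions. For the second, take a partition of $[a,t]$ and its cell $[x,y]$ with $x\le s<y$. Replacing $\beta(x,y)$ by $\beta(x,s)$ costs at most $\rho(t-s)$, and the cells to the right of $y$ contribute at most $\eta(t-s)$. What remains is at most $\omega(a,s)$. This proves \eqref{eq:omega}, so $\omega(a,\cdot)$ is continuous and non-decreasing.

\textbf{Change of coordinates and of time.} Set $v(t)=\Tr(\Phi(t)\Phi(t)^\top)$. This function is continuous. It is non-increasing, because $\Phi(t)=\Phi(s)C'(s,t)$ and $\|C'(s,t)\|\le1$. For a finite set $R$, let $W^R_t=\Phi(t)\bar X^R_t$. By \eqref{eq:tele} and \eqref{eq:omega}, for $a\le s<t\le b$,
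\begin{align*}
\E|W^R_t-W^R_s|^2&=v(s)+v(t)-2\Tr\big(\Phi(s)C_R(s,t)\Phi(t)^\top\big)\\
&=v(s)-v(t)+2\Tr\big(\Phi(s)(C'(s,t)-C_R(s,t))\Phi(t)^\top\big)\\
&\le\tau(t)-\tau(s),
\end{align*}
where $\tau(t)=t-v(t)+2d\,\omega(a,t)$. The function $\tau$ is continuous, strictly increasing and independent of $R$. The increments are centred Gaussian vectors, so
\[
\E|W^R_t-W^R_s|^4\le3(\tau(t)-\tau(s))^2.
\]
Moreover, the law of $W^R_a$ does not depend on $R$. By Kolmogorov's continuity and tightness criteria \cite{Kal}, the processes $(W^R_{\tau^{-1}(u)})_{u\in[\tau(a),\tau(b)]}$ have continuous modifications, whose laws form a tight family. The same is then true of
\[
X^R_t=m(t)+K(t,t)^{1/2}\Phi(t)^{-1}W^R_t,\qquad t\in[a,b],
\]
which is obtained from them by a fixed continuous map between path spaces. This proves (i).

\textbf{The expansion.} For $c>0$, let $\Gamma$ be the set of $t\in\oo{a,b}$ with $\limsup_{h\to0^+}\beta(t,t+h)/h>c$. The intervals $[t,t+h]\subset[a,b]$ with $h\le\delta$ and $\beta(t,t+h)>ch$ form a Vitali cover of $\Gamma$. Countably many disjoint ones cover almost all of $\Gamma$, so the outer measure of $\Gamma$ is at most $\eta(\delta)/c$. Letting $\delta\to0$ shows that $\Gamma$ is negligible.
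\end{proof}

\subsection{The dominated case}

\begin{proof}[Proof of Corollary \ref{corB}]
We work on a compact interval $[a,b]$. Almost everywhere, $\|\alpha\|\le g$ and $\alpha+\alpha^\top$ is positive semi-definite. Hence the solution $C'$ of \eqref{eq:ode} is a cocycle of invertible matrices of norm at most $1$, and $\beta=\|C-C'\|$ satisfies $\beta(s,t)\le2\int_s^tg$. We claim that, for almost every $u$,
\begin{equation}\label{eq:straddle}
\beta(s,t)=o(h)\qquad\text{when $s\le u\le t$ and $h=t-s\to0^+$.}
\end{equation}

By the theorems of Egorov and Lusin, $[a,b]$ is covered, up to a null set, by countably many compact sets $\Gamma$ on which $\alpha$ is continuous and the limit defining $\alpha$ is uniform. (The suprema over $h$ involved here are measurable because $C$ is continuous.) Let $u\in\Gamma\cap\oo{a,b}$ be a density point of $\Gamma$ and a Lebesgue point of $g$ and $\alpha$. By \eqref{eq:ode}, $\Id-C'(s,t)=h\alpha(u)+o(h)$.

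For small $h$ we can choose $s'\in\Gamma$ with $s\le s'<t$ and $s'-s=o(h)$. Then
\[
\Id-C(s',t)=h\alpha(u)+o(h),\qquad\int_s^{s'}g=o(h),\qquad\int_{s'}^tg=O(h).
\]
Now
\[
C(s,t)-C(s',t)=C(s,s')-\Id+\E\big((\bar X_s-\bar X_{s'})(\bar X_t-\bar X_{s'})^\top\big).
\]
For a unit vector $z$ and $x\le y$, we have $\E(\langle z,\bar X_y-\bar X_x\rangle^2)=2z^\top(\Id-C(x,y))z\le2\int_x^yg$. The Cauchy--Schwarz inequality gives
\[
\|C(s,t)-C(s',t)\|\le\int_s^{s'}g+2\Big(\int_s^{s'}g\int_{s'}^tg\Big)^{1/2}=o(h),
\]
and \eqref{eq:straddle} follows.

Let $R_n$ be partitions of $[a,b]$ with vanishing mesh, and let $f_n$ equal $\beta(x,y)/(y-x)$ in the interior of each cell $[x,y]$ of $R_n$. By \eqref{eq:straddle}, $f_n\to0$ almost everywhere. Moreover $f_n\le2g_n$, where $g_n$ is obtained by averaging $g$ over the cells. The $g_n$ are uniformly integrable, so $\Sigma_{R_n}\beta(a,b)=\int_a^bf_n\to0$. By \eqref{eq:tele}, $C_{R_n}(a,b)\to C'(a,b)$. Thus condition (ii) of Theorem \ref{thA} holds.
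\end{proof}

\section{Proof of Theorem \ref{thC}}\label{sec:C}

In this section $d=1$, \eqref{H} holds and $q=1-C$. We first treat a single pair of times.

\begin{lem}\label{lem:interval}
The functions $V_-$ and $V_+$ are additive. For all $s<t$ and $\lambda\in[V_-(s,t),V_+(s,t)]$, there are partitions $R_n$ of $[s,t]$ with vanishing mesh such that $C_{R_n}(s,t)\to e^{-\lambda}$.
\end{lem}

\begin{proof}
Inserting a point $u$ in a cell $[x,y]$ changes $\Sigma_Rq(s,t)$ by $q(x,u)+q(u,y)-q(x,y)$, which tends to $0$ with the mesh. So $V_\pm(s,t)$ can be computed with partitions containing $u$. The two sides of $u$ can then be subdivided independently, which gives additivity.

Let $R$ and $R'$ be partitions of $[s,t]$ with mesh at most $\delta$. The function
\[
u\in[s,t]\longmapsto\Sigma_Rq(s,u)+\Sigma_{R'}q(u,t)
\]
is continuous, since $q$ is continuous and vanishes on the diagonal. It goes from $\Sigma_{R'}q(s,t)$ to $\Sigma_Rq(s,t)$, and each of its values is the sum of $q$ over a partition with mesh at most $\delta$. Hence these sums form an interval. Its closure in $[0,+\infty]$ contains $V_-(s,t)$ and $V_+(s,t)$, and therefore $\lambda$. As $\delta$ is arbitrary, Lemma \ref{lem:basic}(iii) concludes the proof.
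\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
By Lemma \ref{lem:basic}(i), (i) implies (ii), and clearly (ii) implies (iii). Assume (iii). Then $Y$ is Markov and its two-dimensional laws are Gaussian, so $Y$ is Gaussian and its correlation function is a cocycle. By Lemma \ref{lem:basic}(iii), this function is $e^{-\Lambda}$, where $\Lambda(s,t)$ is a limit of sums $\Sigma_{R_n}q(s,t)$ with vanishing mesh. This gives (iv).

Now let $\Lambda$ be any additive function with $V_-\le\Lambda\le V_+$, and put $F=e^{-\Lambda}$. We construct an admissible sequence such that $C_{R_n}\to F$ on $\Delta$. This will show that (iv) implies (i) and that every $\Lambda$ occurs.

For $p\in\Q$, the functions $F(p,\cdot)$ and $F(\cdot,p)$ are monotone. Let $D=\{x_1,x_2,\dots\}$ consist of $\Q$ and of all their points of discontinuity, and put
\[
D_n=(\{x_1,\dots,x_n\}\cup2^{-n}\Z)\cap[-n,n].
\]
Applying Lemma \ref{lem:interval} in each cell of $D_n$, we find a finite set $R_n$ with $D_n\subset R_n\subset[-n,n]$ such that $|C_{R_n}(s,t)-F(s,t)|\le1/n$ for all $s<t$ in $D_n$. The sequence $(R_n)$ is admissible, and $C_{R_n}\to F$ on pairs of points of $D$.

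Let $p\in\Q$ and $t>p$ with $t\notin D$. Take rationals $t',t''$ with $p<t'<t<t''$. By Lemma \ref{lem:basic}, points (i) and (iii),
\[
C_{R_n}(p,t'')-o(1)\le C_{R_n}(p,t)\le C_{R_n}(p,t')
\]
for large $n$. Since $F(p,\cdot)$ is continuous at $t$, we get $C_{R_n}(p,t)\to F(p,t)$. In the same way, $C_{R_n}(s,p)\to F(s,p)$ for all $s<p$. For arbitrary $s<t$, we split at a rational $p\in\oo{s,t}$, which belongs to $R_n$ for large $n$.

The last assertion of the theorem follows by taking $\Lambda=V_\pm$, and from Lemma \ref{lem:basic}, points (ii) and (iii).
\end{proof}

\section{Proof of Theorem \ref{thD}}\label{sec:D}

A diagonal extraction gives convergence for countably many pairs of times. The difficulty lies with the uncountably many times $u$ that belong to no $R_n$. For such a time, the last factor of $T_{R_n}(s,u)$ is $T(r_n,u)$, where $r_n\to u$, and without regularity this factor has no reason to converge. We shall arrange that all its cluster values are also approached by cells of $R_n$ close to $u$. This forces the limit to absorb them.

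\subsection{A selection principle}

Let $\MM$ be a compact metrizable semigroup with jointly continuous product. We assume that, for all $A,U,U'\in\MM$,
\begin{equation}\label{J}
AUU'=A\ \Longrightarrow\ AU=A,\qquad\qquad U'UA=A\ \Longrightarrow\ UA=A.
\end{equation}
The multiplicative semigroup $[0,1]$ satisfies \eqref{J}, whereas the closed unit disc does not. For $T:\Delta\to\MM$ and $u\in\R$, let $\LL(u)$ be the set of cluster values of $T(x,y)$ as $x<y$ both tend to $u$.

\begin{lem}\label{lem:reg}
If $F:\Delta\to\MM$ is a cocycle and $p\in\R$, then $F(p,\cdot)$ and $F(\cdot,p)$ have at most countably many discontinuities.
\end{lem}

\begin{proof}
Let $A$ and $B$ be cluster values of $F(p,t)$ as $t$ tends to a point $u>p$ from one given side. We can choose $t_k<t_k'<t_k''$ on that side, along which $F(p,\cdot)$ tends to $A$, $B$ and $A$ respectively. Extract limits $U$ of $F(t_k,t_k')$ and $U'$ of $F(t_k',t_k'')$. Then $B=AU$ and $A=BU'=AUU'$, so $B=A$ by \eqref{J}. Thus $F(p,\cdot)$ has one-sided limits everywhere, and such a function has at most countably many discontinuities. The proof for $F(\cdot,p)$ is symmetric.
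\end{proof}

\begin{pro}\label{pro:select}
Let $T:\Delta\to\MM$ be any map. There exist an increasing admissible sequence $(R_n)$, a cocycle $F$ and a countable set $D$ with $\Q\subset D\subset\bigcup_nR_n$, such that:
\begin{enumerate}
\item $T_{R_n}(s,t)\to F(s,t)$ for all $s<t$;
\item if $s<u<t$ and $u\notin D$, then $F(s,\cdot)$ and $F(\cdot,t)$ are continuous at $u$, and for all $M\in\LL(u)$,
\[
F(s,u)M=F(s,u),\qquad MF(u,t)=F(u,t).
\]
\end{enumerate}
\end{pro}

\begin{proof}
\textbf{A class of sets of times.} Fix a countable base of the topology of $\MM$. For $O$ in this base, let $H_O$ be the set of $u\in\R$ such that every neighbourhood of $u$ contains two points $x<y$ with $T(x,y)\in O$. Let $N$ be the set of points that are isolated in some $H_O$. It is countable. Enumerate as $(I_k,O_k)_{k\ge1}$ the pairs formed by a bounded open interval $I$ with rational endpoints and a basic set $O$ such that $I\cap H_O$ is infinite.

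For a finite set $S$ and $n\ge1$, let $\RR(S,n)$ be the class of finite sets $R\supset S$ such that:
\begin{itemize}
\item $\min R\le-n$, $\max R\ge n$ and $\sigma_R\le1/n$;
\item for each $k\le n$, some cell $[x,y]$ of $R$ lies in $I_k$ and satisfies $T(x,y)\in O_k$.
\end{itemize}
This class is not empty. Indeed, take an integer $L\ge n$ such that $[-L,L]$ contains $S$ and $I_1,\dots,I_n$, and put $S'=S\cup(n^{-1}\Z\cap[-L,L])$. Choose distinct points $u_k\in(I_k\cap H_{O_k})\setminus S'$ for $k\le n$, and pairwise disjoint open intervals around them, the $k$-th one contained in $I_k\setminus S'$. In the $k$-th interval, pick $x_k<y_k$ with $T(x_k,y_k)\in O_k$. Adding these $2n$ points to $S'$ gives an element of $\RR(S,n)$.

\textbf{Choice of $F$, $D$ and $(R_n)$.} The class $\RR(S,n)$ decreases when $S$ and $n$ increase. By Tychonoff's theorem, some $F\in\MM^\Delta$ belongs to the closure of $\{T_R\,;\,R\in\RR(S,n)\}$ for every $(S,n)$. Taking $S=\{u\}$ and using \eqref{eq:split}, we see that $F$ is a cocycle.

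Let $D$ be the union of $\Q$, of $N$, and of the sets of discontinuities of $F(p,\cdot)$ and $F(\cdot,p)$ for $p\in\Q$. By Lemma \ref{lem:reg}, $D$ is an increasing union of finite sets $D_n$. Starting from $R_0=\emptyset$, choose $R_n\in\RR(D_n\cup R_{n-1},n)$ such that $T_{R_n}(s,t)$ is within distance $1/n$ of $F(s,t)$ for all $s<t$ in $D_n$. The sequence $(R_n)$ is increasing and admissible. Writing $T_n=T_{R_n}$, we have $T_n\to F$ on pairs of points of $D$.

In the next three steps, we fix $u\notin D$ and a rational $p<u$, and we put $A=F(p,u)$.

\textbf{Convergence along points of $R_n$.} We claim that
\begin{equation}\label{eq:grid}
\text{if $n_j\to\infty$, $r_j\in R_{n_j}$ and $r_j\to u$, then $T_{n_j}(p,r_j)\to A$.}
\end{equation}
Let $B$ be a cluster value of this sequence. For rationals $u',u''$ with $p<u'<u<u''$ and for large $j$,
\[
T_{n_j}(p,r_j)=T_{n_j}(p,u')T_{n_j}(u',r_j),\qquad T_{n_j}(p,u'')=T_{n_j}(p,r_j)T_{n_j}(r_j,u'').
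\]
By compactness, $B\in F(p,u')\MM$ and $F(p,u'')\in B\MM$. Let $u'$ and $u''$ tend to $u$. The continuity of $F(p,\cdot)$ at $u$, and compactness again, give $B=AU$ and $A=BU'$ for some $U,U'\in\MM$. Hence $B=A$ by \eqref{J}.

\textbf{Absorption.} Let $M\in\LL(u)$. If $O$ is a basic neighbourhood of $M$, then $u\in H_O$, and $u$ is not isolated in $H_O$ because $u\notin N$. So $(I,O)$ is one of the pairs $(I_k,O_k)$ for every rational interval $I$ containing $u$. Letting $I$ and $O$ shrink, we obtain $n_j\to\infty$ and cells $[x_j,y_j]$ of $R_{n_j}$ with $x_j,y_j\to u$ and $T(x_j,y_j)\to M$. Apply \eqref{eq:grid} to both sides of
\[
T_{n_j}(p,y_j)=T_{n_j}(p,x_j)T(x_j,y_j).
\]
We get $A=AM$.

\textbf{Convergence at $u$.} Let $r_n$ be the largest point of $R_n$ that is strictly smaller than $u$. For large $n$, $T_n(p,u)=T_n(p,r_n)T(r_n,u)$. The first factor tends to $A$ by \eqref{eq:grid}, and all cluster values of the second lie in $\LL(u)$. Hence $T_n(p,u)\to A$.

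\textbf{Conclusion.} Reversing time and using the second half of \eqref{J}, we obtain in the same way that $T_n(u,p)\to F(u,p)$ and $MF(u,p)=F(u,p)$ for every rational $p>u$ and every $M\in\LL(u)$. Thus $T_n\to F$ on all pairs with at least one rational entry, and (ii) holds when $s$ and $t$ are rational. The general statements follow by splitting at intermediate rational times.
\end{proof}

\subsection{Real Gaussian processes}

The semigroup $[-1,1]$ does not satisfy \eqref{J}, so the signs require a separate argument.

\begin{proof}[Proof of Theorem \ref{thD} for Gaussian processes]
Apply Proposition \ref{pro:select} with $\MM=[0,1]$ and $T=|C|$, and write $C_n=C_{R_n}$. Then $|C_n|\to F$. After extracting a subsequence, $C_n$ also converges on pairs of points of $D$.

Call a time $u\notin D$ \emph{active} if $F(s,u)>0$ for some $s<u$, or $F(u,t)>0$ for some $t>u$. For such a time, Proposition \ref{pro:select}(ii) gives $\LL(u)=\{1\}$. So there is an open interval $J_u\ni u$ such that $|C(x,y)|>1/2$ for all $x<y$ in $J_u$. Let $x<y<z$ be points of $J_u$, and let $\ee_1$ and $\ee_2$ be the signs of $C(x,y)$ and $C(y,z)$. Then
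\[
0\le\E\big((\bar X_y-\ee_1\bar X_x-\ee_2\bar X_z)^2\big)<1+2\ee_1\ee_2C(x,z).
\]
Since $|C(x,z)|>1/2$, the sign of $C(x,z)$ is $\ee_1\ee_2$. Thus $\sgn C$ is a cocycle on $J_u$. Consequently, on pairs of points of $J_u$, the sequence $C_n=(\sgn C)|C_n|$ converges to the cocycle $(\sgn C)F$.

Let $u\notin D$ and let $p<u$ be rational. If $u$ is not active, then $C_n(p,u)\to0$. If it is active, choose a rational $p'\in J_u\cap\oo{p,u}$. For large $n$ we have $C_n(p,u)=C_n(p,p')C_n(p',u)$, and both factors converge. The same argument applies to $C_n(u,p)$ for rational $p>u$. Splitting at a rational time, we conclude that $C_n$ converges on all of $\Delta$ to a function $C'$ with $|C'|=F$.

It remains to check that $C'(s,u)C'(u,t)=C'(s,t)$ for $s<u<t$. If $u\in D$, this follows from \eqref{eq:split}. If $u\notin D$ is not active, both sides vanish. If $u$ is active, split at rationals $p'\in J_u\cap\oo{s,u}$ and $p''\in J_u\cap\oo{u,t}$, and use that $C'$ is a cocycle on $J_u$. Hence $(X^{R_n})$ converges to a Gaussian Markov process.
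\end{proof}

\subsection{Processes with increasing kernels}

Let $\mathcal I\subset L^2([0,1])$ be the closed cone of functions that are almost everywhere equal to a non-decreasing function. Let $\MM$ be the set of linear operators on $L^2([0,1])$ that preserve positivity, fix the constants, preserve the integral and map $\mathcal I$ into itself. Each $U\in\MM$ has the form $Uf(\xi)=\E(f(\xi')\mid\xi)$ for a pair $(\xi,\xi')$ of uniform variables, and in particular is a contraction. We give $\MM$ the strong operator topology. This is the semigroup of stochastically increasing copulas; see \cite{BJ} for the continuity of its product and \cite{SS} for its idempotents.

\begin{lem}\label{lem:M}
$\MM$ is a compact metrizable semigroup with jointly continuous product, and it satisfies \eqref{J}.
\end{lem}

\begin{proof}
On the contractions of a separable Hilbert space, the strong topology is metrizable and the product is jointly continuous. The set $\MM$ is a closed convex subsemigroup. For $U\in\MM$, the function $U\one_{[y,1]}$ is non-decreasing with values in $[0,1]$. By Helly's theorem, such functions form a compact subset of $L^2$. The functions $\one_{[y,1]}$ with $y$ rational span a dense subspace, so a diagonal extraction shows that $\MM$ is compact.

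Suppose that $f\in\mathcal I$, $U\in\MM$ and $\|Uf\|=\|f\|$. Then $Uf(\xi)=f(\xi')$ almost surely. So $Uf$ and $f$ are non-decreasing functions with the same distribution, and $Uf=f$. If $U'UA=A$, this applies to $f=Ah$ for every $h\in\mathcal I$, because $\|f\|=\|U'Uf\|\le\|Uf\|\le\|f\|$. Hence $UA=A$, which is the second half of \eqref{J}.

Now suppose that $AUU'=A$. By the mean ergodic theorem, $n^{-1}\sum_{k=1}^n(UU')^k$ converges strongly to an orthogonal projection $\Pi$. We have $\Pi\in\MM$, $A\Pi=A$ and $UU'\Pi=\Pi$. The second half of \eqref{J} gives $U'\Pi=\Pi$, and so $U\Pi=\Pi$. A contraction and its adjoint have the same fixed vectors, hence $U^*\Pi=\Pi$, that is, $\Pi U=\Pi$. Therefore $AU=A\Pi U=A\Pi=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thD} for increasing kernels]
Let $\mu_t$ be the law of $X_t$. Define $Q(s,t):L^2(\mu_t)\to L^2(\mu_s)$ by $(Q(s,t)f)(X_s)=\E(f(X_t)\mid X_s)$. The corresponding operator for $X^R$ is the product $Q_R(s,t)$.

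\textbf{Two-dimensional laws.} Let $\iota_t:L^2(\mu_t)\to L^2([0,1])$ be composition with the quantile function of $\mu_t$. It is an isometry, so $\iota_t^*\iota_t$ is the identity. Its adjoint is given by
\[
\iota_t^*h(x)=\int_0^1h\big(\mu_t(\oo{-\infty,x})+z\mu_t(\{x\})\big)\,dz.
\]
Both $\iota_t$ and $\iota_t^*$ preserve bounded non-decreasing functions. Since $X$ has increasing kernels, $T(s,t)=\iota_sQ(s,t)\iota_t^*$ belongs to $\MM$. Moreover, $T_R(s,t)=\iota_sQ_R(s,t)\iota_t^*$.

Apply Proposition \ref{pro:select}, and write $X^n=X^{R_n}$ and $Q_n=Q_{R_n}$. Then $Q_n(s,t)$ converges strongly to $Q'(s,t)=\iota_s^*F(s,t)\iota_t$, and $F(s,t)=\iota_sQ'(s,t)\iota_t^*$. As $F$ is a cocycle, $Q'(s,u)Q'(u,t)=Q'(s,t)$. Each $Q'(s,t)$ preserves positivity, constants and means, so it is the conditional expectation operator of a coupling of $\mu_s$ and $\mu_t$. By Kolmogorov's extension theorem, there is a Markov process $Y$ with these two-dimensional laws.

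\textbf{Asymptotic Markov property.} Let $\FF^n_u=\sigma(X^n_s\,;\,s\le u)$. For $u<t$ and $f\in L^2(\mu_t)$, set
\[
\delta_n=\big\|\E(f(X^n_t)\mid\FF^n_u)-\E(f(X^n_t)\mid X^n_u)\big\|_2^2=\big\|\E(f(X^n_t)\mid\FF^n_u)\big\|_2^2-\|Q_n(u,t)f\|^2.
\]
We claim that $\delta_n\to0$. If $u\in D$, then $\delta_n=0$ for large $n$. Otherwise, take a rational $p\in\oo{u,t}$. For large $n$, $X^n$ is Markov at time $p$, so $\|\E(f(X^n_t)\mid\FF^n_u)\|_2\le\|Q_n(p,t)f\|$. Hence
\[
\limsup_n\delta_n\le\|F(p,t)\iota_tf\|^2-\|F(u,t)\iota_tf\|^2.
\]
The right-hand side tends to $0$ as $p\to u$, by Proposition \ref{pro:select}(ii).

\textbf{Finite-dimensional laws.} Let $t_1<\dots<t_k$ and let $f_1,\dots,f_k$ be bounded Borel functions. By the previous two steps,
\[
\E\Big(\prod_{i\le k}f_i(X^n_{t_i})\Big)=\E\Big((Q'(t_{k-1},t_k)f_k)(X^n_{t_{k-1}})\prod_{i<k}f_i(X^n_{t_i})\Big)+o(1).
\]
The same identity holds for $Y$ with no error term. By induction on $k$, the left-hand side converges to $\E(\prod_{i\le k}f_i(Y_{t_i}))$. Thus $Y$ is a Markov transform of $X$.
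\end{proof}

\section{Proof of Theorem \ref{thE}}\label{sec:E}

Let $\xi$ be a totally skewed $1$-stable random variable \cite[Chapter 1]{ST}. Its characteristic function satisfies
\[
\varphi(h)=\E(e^{ih\xi})=e^{-h+i\ell(h)},\qquad\ell(h)=\frac2\pi\,h\log\frac1h,\qquad h>0.
\]
In a product of values of $\varphi$ along a partition, the modulus does not depend on the partition, while the phase diverges as the mesh tends to $0$. For equal steps, this gap between modulus and phase is familiar from the quantum Zeno effect; see Facchi and Ligab\`o \cite{FL}. We need to show that no choice of unequal steps makes the phase converge modulo $2\pi$ at all times.

\begin{lem}\label{lem:phase}
Let $(R_n)$ be admissible. For $t>0$, write $\{0,t\}\cup(R_n\cap\oo{0,t})=\{t_0<\dots<t_k\}$ and put $\theta_n(t)=\sum_j\ell(t_{j+1}-t_j)$. Then there is $t\in[1,2]$ such that $f_n(t)=e^{i\theta_n(t)}$ does not converge.
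\end{lem}

\begin{proof}
Each $\theta_n$ is continuous, because $\ell(0^+)=0$. If $0<r<r'$ are points of $R_n$, then
\[
\theta_n(r')-\theta_n(r)\ge\frac2\pi(r'-r)\log\frac1{\sigma_{R_n}}.
\]
Hence, for each non-empty open interval $J\subset[1,2]$, the set $f_n(J)$ is the whole unit circle when $n$ is large.

Suppose that $f_n$ converges at every point of $[1,2]$. Then the closed sets
\[
\{t\in[1,2]\,;\,|f_n(t)-f_N(t)|\le1/2\text{ for all }n\ge N\},\qquad N\ge1,
\]
cover $[1,2]$. By Baire's theorem, one of them contains a non-empty open interval $J$. Fix $u\in J$, and shrink $J$ around $u$ so that $|f_N-f_N(u)|\le1/2$ on $J$. Then, for all $n\ge N$, the function $f_n$ omits the value $-f_N(u)$ on $J$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
\textbf{The Gaussian example.} Let $\mathrm{Rot}(\theta)$ be the matrix of the planar rotation of angle $\theta$, and set $C(s,t)=\E(\mathrm{Rot}((t-s)\xi))$. Then $C(t,s)=C(s,t)^\top$, and for $z_1,\dots,z_k\in\R^2$,
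\[
\sum_{j,l}z_j^\top C(t_j,t_l)z_l=\E\Big|\sum_j\mathrm{Rot}(t_j\xi)z_j\Big|^2\ge0.
\]
So $C$ is the covariance of a centred stationary planar Gaussian process $X$, with $C(t,t)=\Id$ and
\[
C(t,t+h)=e^{-h}\,\mathrm{Rot}(\ell(h)),\qquad h>0.
\]
This process satisfies \eqref{H}. It has a continuous modification, because $\E|X_{t+h}-X_t|^2=4(1-e^{-h}\cos\ell(h))\sim4h$. For any admissible sequence, $C_{R_n}(0,t)=e^{-t}\,\mathrm{Rot}(\theta_n(t))$. By Lemma \ref{lem:phase}, there is $t$ such that $(X^{R_n}_0,X^{R_n}_t)$ does not converge in law. For $d>2$, add $d-2$ independent stationary Ornstein--Uhlenbeck coordinates.

\textbf{The real example.} Let $\Theta_0$ be uniform on the unit circle and independent of $\xi$, and put $\Theta_t=\Theta_0e^{it\xi}$. Each $\Theta_s$ is uniform and independent of $\xi$. So $\Theta$ is stationary, and $\E(\Theta_t\mid\Theta_s)=\varphi(t-s)\Theta_s$. Let $\psi$ and $g$ be given by Lemma \ref{lem:code}, and set $X_t=\psi(\Theta_t)$. This real process is bounded and stationary, and has continuous paths. Since $g(X_t)=\Theta_t$ almost surely for each $t$, we have $\E(g(X_t)\mid X_s)=\varphi(t-s)g(X_s)$. Therefore, for any admissible sequence and $t>0$,
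\[
\E\big(\overline{g(X^{R_n}_0)}\,g(X^{R_n}_t)\big)=e^{-t}f_n(t).
\]
Suppose that $(X^{R_n}_0,X^{R_n}_t)$ converges in law. Both marginals equal the law $\mu$ of $X_0$ for every $n$, and $g$ is a limit in $L^2(\mu)$ of bounded continuous functions. Hence the left-hand side converges. By Lemma \ref{lem:phase}, this cannot happen for every $t$.
\end{proof}

\begin{remq}
In the planar example, for each unit vector $z$, the real process $\langle z,X_t\rangle$ has correlation $e^{-h}\cos\ell(h)=1-h+o(h)$. Every one-dimensional projection of $X$ thus satisfies Ley's assumption, and has an Ornstein--Uhlenbeck process as its unique Markov transform.
\end{remq}

\appendix

\section{Technical results}

The first lemma is an estimate of the kind used in product integration \cite{JK}. We include a proof.

\begin{lem}\label{lem:sub}
Let $Z_1,\dots,Z_k$ be real $d\times d$ matrices and $0<\ee\le1/(20d^4)$. Assume that $\|\prod_{i\in J}(\Id+Z_i)-\Id\|\le\ee$ for every $J\subset\{1,\dots,k\}$, the product being taken in increasing order. Then $\sum_i\|Z_i\|\le4d^2\ee$.
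\end{lem}

\begin{proof}
Set $S_j=\sum_{i\le j}\|Z_i\|$. We show by induction that $S_j\le4d^2\ee$, starting from $S_0=0$. Assume this holds for $j-1$. Taking $J=\{j\}$ gives $\|Z_j\|\le\ee$, so $S_j\le5d^2\ee\le1/(4d^2)$. For $J\subset\{1,\dots,j\}$, expanding the product gives
\[
\Big\|\sum_{i\in J}Z_i\Big\|\le\ee+(e^{S_j}-1-S_j)\le\ee+S_j^2.
\]
Fix one of the $d^2$ matrix entries. Apply this bound to the set of indices where that entry is positive, and to the set where it is negative. The norm of a matrix is at most the sum of the absolute values of its entries, so
\[
S_j\le2d^2(\ee+S_j^2)\le2d^2\ee+S_j/2.
\]
Hence $S_j\le4d^2\ee$.
\end{proof}

The second lemma is the known fact that a typical continuous function is one-to-one outside a null set. We again give a proof. Let $\mathbb T$ be the unit circle, with its uniform probability measure $\nu$.

\begin{lem}\label{lem:code}
There are a continuous function $\psi:\mathbb T\to\R$ and a bounded Borel function $g:\R\to\mathbb C$ such that $g(\psi(z))=z$ for $\nu$-almost every $z$.
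\end{lem}

\begin{proof}
Let $\mathcal U_k$ be the set of $\psi\in\mathcal C(\mathbb T,\R)$ such that $\int|g(\psi(z))-z|^2\,\nu(dz)<2^{-k}$ for some continuous $g:\R\to\mathbb C$ with $|g|\le1$. This set is open, by dominated convergence.

It is also dense. Given $\psi_0$, take finitely many disjoint short closed arcs whose union has measure close to $1$. There is a continuous $\psi$, uniformly close to $\psi_0$, that is constant on each arc, with pairwise distinct values. Let $g$ send each of these values to a point of the corresponding arc, and extend it piecewise linearly with $|g|\le1$. Then the integral is as small as we wish.

By Baire's theorem, some $\psi$ lies in every $\mathcal U_k$. The corresponding functions $g_k$ satisfy $g_k(\psi(z))\to z$ almost everywhere. Take $g=\lim_kg_k$ where the limit exists, and $g=0$ elsewhere.
\end{proof}

\end{document}
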